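\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{Explicit resilient functions from small-bias sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function is resilient if no small coalition of variables is likely to have a say in its value once the other variables are set at random. Meka constructed an explicit almost-balanced monotone depth three function on $n$ bits on which every coalition of size $q$ has influence $O(q(\log^2 n)/n)$, matching the probabilistic construction of Ajtai and Linial. Ivanov and Viola later simplified the proof by means of expander walks.

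We give a short and elementary proof of Meka's theorem. It uses no extractors, expander walks, concatenation of codes, or Janson's inequality; the strongest results we quote are Parseval's identity and Harris's inequality. The terms of our circuit are indexed by affine cubes whose directions come from small-bias sets. The main observation is that one only needs to control the \emph{logarithm} of a moment generating function, which can be done by a direct induction.
\end{abstract}

\section{Introduction}
Resilient functions go back to the work of Ben-Or and Linial \cite{BL85} on collective coin-flipping. Each of $n$ players announces a bit, and a function $f$ of these bits is used as a common coin. The honest players announce random bits, while a coalition of dishonest players waits for them and then answers as it likes. We want the coin to be nearly fair, and to be decided, most of the time, before the coalition speaks.

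\begin{definition}
For $f:\zo^n\to\zo$ and $Q\subseteq[n]$, the influence $I_Q(f)$ is the probability that $f$ is still non-constant after the bits outside $Q$ are fixed uniformly at random. We call $f$ \emph{$\tau$-strongly resilient} if $I_Q(f)\le\tau|Q|$ for every $Q\subseteq[n]$.
\end{definition}

Kahn, Kalai, and Linial \cite{KKL88} proved that an almost-balanced function must have $\tau=\Omega((\log n)/n)$. Ajtai and Linial \cite{AL93} showed by the probabilistic method that some almost-balanced functions withstand coalitions of size $\Omega(n/\log^2 n)$. Chattopadhyay and Zuckerman \cite{CZ19} derandomized their construction for coalitions of size $n^{1-\beta}$, for any constant $\beta>0$, and Meka \cite{Meka17} obtained the full bound. We give a new proof of his main theorem.

\begin{theorem}[Main; \cite{Meka17}]\label{th:main}
There are constants $c_1,c_2$ such that for every $n\ge2$ there is a function $f:\zo^n\to\zo$ with the following properties.
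\begin{itemize}
\item $|\Pr_x[f(x)=1]-1/2|\le1/10$ for uniformly random $x$.
\item $f$ is $(c_1(\log^2 n)/n)$-strongly resilient.
\item $f$ is computed by a monotone depth $3$ circuit of size at most $n^{c_2}$, which can be constructed in time polynomial in $n$.
\end{itemize}
\end{theorem}

All proofs of this theorem, ours included, take an AND of Tribes functions over a family of partitions of the variables. The family must spread every coalition thinly over the blocks, and blocks of different partitions must not overlap too much. Meka gets the first property from a sampler built out of a strong extractor and limited independence. The simplest earlier proof that we know of, due to Ivanov and Viola \cite{IV24}, uses instead a walk on an expander and the moment generating function bound of Rao and Regev \cite{RR17}. Our proof simplifies both in four places:
\begin{itemize}
\item \emph{The sampler.} We need only a weaker sampling property, which we prove from scratch by a short induction.
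\item \emph{The overlaps.} Both papers attach a Reed-Solomon code to the sampler and then show that sampling survives. Our sampler has small overlaps as it stands, because a nonzero linear map over $\F_2$ takes no value on more than half of its domain.
\item \emph{The bias.} Both papers apply Janson's inequality to tuples of Tribes. We need only the covariance of a pair.
\item \emph{The parameters.} In both papers the number of blocks is a prime, and it must solve an equation involving the number of partitions, which in turn depends on it. We fix the partitions first and choose the number of blocks freely afterwards.
\end{itemize}

Ivanov and Viola also improve the error $1/10$ to $n^{-1+o(1)}$. Our construction achieves this after changing one constant; we show this in Section~\ref{sec:better}, which is not needed for Theorem~\ref{th:main}. We do not treat the extensions to limited independence \cite{Meka17} or to biased input bits \cite{IV24}.

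\subsection{Oblivious samplers from affine cubes}
Throughout, $G=\F_2^w$, logarithms are to base $2$, and all random choices are uniform. For $\alpha=(\alpha_1,\ldots,\alpha_k)\in G^k$ and $a\in\F_2^k$, write $a\cdot\alpha=\sum_j a_j\alpha_j\in G$. Our sampler outputs the affine cube $(z+a\cdot\alpha)_{a\in\F_2^k}$, with a random corner $z\in G$ and pseudorandom directions $\alpha$.

\begin{theorem}\label{th:sampler}
For all $w\ge2$ and $k\le\log w$ there is a nonempty set $\calU\subseteq G^k$ of size at most $(2w)^{2k}2^{8w}$, constructible in time $2^{O(w)}$, such that for all functions $g_a:G\to[1,4]$, $a\in\F_2^k$,
\[
\E_{\alpha\in\calU}\Big[\log\E_{z\in G}\prod_a g_a(z+a\cdot\alpha)\Big]\le\frac43\sum_a\log\E_{z\in G}g_a(z).
\]
\end{theorem}

The samplers in \cite{Meka17,IV24} bound the expectation of such a product over the entire seed. Putting a logarithm between the two expectations gives a weaker statement that is much easier to prove, and it is all that resilience requires.

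The closest precedent for the proof is the analysis of linear hashing by Jaber, Kumar, and Zuckerman \cite{JKZ25}. From it we take the idea of following an exponential potential while a subspace grows by one vector at a time. Their vectors are uniformly random, which here would give circuits of size $n^{\Theta(\log\log n)}$. We draw the vectors from small-bias sets of increasing quality, in the spirit of the gradually increasing independence of \cite{CRSW13} and the recursive doubling of \cite{INW94}.

\section{Overview of construction}\label{sec:overview}
Let $X$ be a set of size $w2^w$. Let $\calP=(P^\alpha)_{\alpha\in\calU}$ be a family of $u=|\calU|$ partitions of $X$, where $P^\alpha$ consists of $2^w$ blocks $P^\alpha_z$, $z\in G$, of size $w$ each. The input to our function consists of several disjoint copies of $X$, which we call \emph{pages}. The Tribes function of $\alpha$ cuts every page according to $P^\alpha$ and keeps the first $v$ blocks.

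\begin{definition}\label{def:f}
Given $v\ge1$, let $r=\lceil v/2^w\rceil$. Let $Z_1=\cdots=Z_{r-1}=G$, and let $Z_r$ consist of the lexicographically first $v-(r-1)2^w$ elements of $G$. For $x=(x^1,\ldots,x^r)$ with $x^c\in\zo^X$, and $B\subseteq X$, write $x^c_B$ for the AND of the bits of $x^c$ in $B$. Define
\[
T_\alpha(x)=\bigvee_{c\in[r],\;z\in Z_c}x^c_{P^\alpha_z},
\qquad
f_\calP(x)=\bigwedge_{\alpha\in\calU}T_\alpha(x).
\]
\end{definition}

This is a monotone depth three circuit. Each $T_\alpha$ has $v$ terms on disjoint sets of variables, so it vanishes with probability $p=(1-2^{-w})^v$. We write $\lambda=up$ for the expected number of $T_\alpha$ that vanish. As in \cite{Meka17}, we isolate one property of $\calP$ for the bias and one for the influences.

\paragraph{Analyzing bias}
If blocks overlap little, the events $T_\alpha=0$ are almost pairwise independent, and two terms of inclusion-exclusion determine the bias well enough.

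\begin{definition}
$\calP$ is a \emph{design} if $|P^\alpha_z\cap P^\beta_{z'}|\le3w/4$ for all $\alpha\ne\beta$ and all $z,z'$.
\end{definition}

\begin{theorem}\label{th:bias}
If $\calP$ is a design, then
$\;\lambda-\frac{\lambda^2}{2}\big(1+16w2^{-w/4}\big)^r\le\Pr[f_\calP=0]\le\lambda$.
\end{theorem}

We will have $r=O(w)$ and $\lambda$ just below $3/5$, so the two bounds are about $0.42$ and $0.6$.

\paragraph{Analyzing influences}
A coalition that holds $s$ bits of a term can satisfy it $2^s$ times as often as chance would. So, for $Q\subseteq X$, we define the \emph{load}
\[
L_Q(\alpha)=\E_{z\in G}2^{|Q\cap P^\alpha_z|}\ \ge 1.
\]

\begin{definition}
$\calP$ is \emph{load balancing} if $\E_{\alpha\in\calU}\log L_Q(\alpha)\le3|Q|2^{-w}$ for all $Q\subseteq X$.
\end{definition}

\begin{theorem}\label{th:influence}
If $\calP$ is load balancing and $\lambda\le1$, then $f_\calP$ is $(12\cdot2^{-w})$-strongly resilient.
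\end{theorem}

The logarithm suffices because probabilities are at most $1$ and, by concavity,
\begin{equation}\label{eq:log}
\min(1,L-1)\le\log L\qquad\text{for all }L\ge1.
\end{equation}

\subsection{Constructing the partitions}
As in \cite{CZ19,Meka17}, we arrange $X$ in $w$ columns and obtain partitions by shifting the columns. Let $X=\{0,\ldots,w-1\}\times G$ and $k=\lfloor\log w\rfloor$. Label column $i$ by the vector $a(i)\in\F_2^k$ of the $k$ lowest binary digits of $i$. As $2^k\le w<2^{k+1}$, every label is used once or twice. With $\calU$ from Theorem~\ref{th:sampler}, set
\begin{equation}\label{eq:blocks}
P^\alpha_z=\{(i,\;z+a(i)\cdot\alpha):0\le i<w\},\qquad\alpha\in\calU,\ z\in G.
\end{equation}
For each $\alpha$ these blocks partition $X$. We check both properties in Section~\ref{sec:main}.

\section{Preliminaries}
\subsection{Pseudorandomness}
A nonempty set $H\subseteq G$ is \emph{$\eps$-biased} \cite{NN93} if $|\E_{h\in H}(-1)^{\langle y,h\rangle}|\le\eps$ for every nonzero $y\in G$. We use a standard variant of the powering construction of \cite{AGHP92}. We include the proof because we need a set rather than a multiset.

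\begin{lemma}\label{lm:biased}
For $w\ge2$ and $0<\eps\le1$, an $\eps$-biased set $H\subseteq G$ with $|H|\le(2w/\eps)^2$ can be constructed in time $2^{O(w)}$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil\log(w/\eps)\rceil$. If $2\ell>w$, take $H=G$. Otherwise, write elements of $K=\F_{2^\ell}$ as $\ell$-bit vectors in some basis. For $s,t\in K$ with $s\ne0$, put into $H$ the vector $h(s,t)$ formed by the first $w$ bits of $(s,st,\ldots,st^{w-1})$. These vectors are distinct, since $h(s,t)$ contains $s$ and $st$. In both cases $|H|\le4^\ell\le(2w/\eps)^2$.

Every $\F_2$-linear functional on $K$ has the form $b\mapsto\Tr(cb)$. So for $y\ne0$ we have $\langle y,h(s,t)\rangle=\Tr(sR(t))$ for a nonzero polynomial $R$ over $K$ of degree less than $w$. The average of $(-1)^{\Tr(sR(t))}$ over $s\ne0$ is $1$ if $R(t)=0$ and $-1/(2^\ell-1)$ otherwise. Hence the average over $H$ lies in $[-1/(2^\ell-1),\,w/2^\ell]\subseteq[-\eps,\eps]$.
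\end{proof}

\subsection{Probability}
We call a real function on $\zo^m$ increasing if it is non-decreasing in every coordinate.

\begin{fact}[Harris \cite{Harris60}]
If $A,B:\zo^m\to\mathbb{R}$ are increasing, then $\Cov(A,B)\ge0$ under the uniform distribution.
\end{fact}

The next lemma is a special case of a covariance inequality of Newman \cite{Newman80}.

\begin{lemma}\label{lm:cov}
If $N,N':\zo^m\to\{0,1,2,\ldots\}$ are increasing, then
\[
0\le\Pr[N=N'=0]-\Pr[N=0]\Pr[N'=0]\le\Cov(N,N').
\]
\end{lemma}
\begin{proof}
The middle expression is $\Cov(A,A')$ for $A=\min(N,1)$ and $A'=\min(N',1)$. The functions $A$, $A'$, $N-A$, and $N'-A'$ are increasing. So by Harris's inequality all three terms on the right of
\[
\Cov(N,N')=\Cov(A,A')+\Cov(N-A,N')+\Cov(A,N'-A')
\]
are non-negative.
\end{proof}

\section{Analyzing bias}\label{sec:bias}
\begin{proof}[Proof of Theorem~\ref{th:bias}]
Fix a page $c$, and let $N_\alpha=\sum_{z\in Z_c}x^c_{P^\alpha_z}$ count the satisfied terms of $T_\alpha$ on that page. Then $\Pr[N_\alpha=0]=\theta_c$, where $\theta_c=(1-2^{-w})^{|Z_c|}\ge1/4$. For any two sets $B,B'$ of size $w$ we have $\Cov(x^c_B,x^c_{B'})=2^{-2w}(2^{|B\cap B'|}-1)\ge0$. Summing over all pairs of blocks gives
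\begin{equation}\label{eq:delta}
\Cov(N_\alpha,N_\beta)\le\delta(\alpha,\beta):=\E_{z\in G}\big[L_{P^\alpha_z}(\beta)-1\big].
\end{equation}
Let $\alpha\ne\beta$. The block $P^\alpha_z$ meets at most $w$ blocks of $P^\beta$, each in at most $3w/4$ elements, so
\begin{equation}\label{eq:overlap}
L_{P^\alpha_z}(\beta)-1\le2^{-w}\cdot w2^{3w/4}=w2^{-w/4}.
\end{equation}
By Lemma~\ref{lm:cov}, $\Pr[N_\alpha=N_\beta=0]\le\theta_c^2+w2^{-w/4}\le\theta_c^2(1+16w2^{-w/4})$. The pages are independent and $\prod_c\theta_c=p$, so
\[
\Pr[T_\alpha=T_\beta=0]\le p^2\big(1+16w2^{-w/4}\big)^r.
\]
The event $f_\calP=0$ is the union of the $u$ events $T_\alpha=0$. Its probability is therefore at most $up$ and at least $up-\binom u2p^2(1+16w2^{-w/4})^r$.
\end{proof}

\section{Analyzing influence}
The argument is that of \cite{Meka17}, except that we cap the union bound at $1$ on each page.

\begin{proof}[Proof of Theorem~\ref{th:influence}]
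Let $Q$ be a set of $q$ variables, and let $Q_c\subseteq X$ be its part on page $c$. We may assume $q\le2^{w-1}$, since otherwise the claimed bound exceeds $1$. If an assignment to the variables outside $Q$ leaves $T_\alpha$ undetermined, then both of the following events occur.
\begin{enumerate}
\item Every term of $T_\alpha$ that avoids $Q$ is $0$.
\item Some term of $T_\alpha$ that meets $Q$ has all its variables outside $Q$ equal to $1$.
\end{enumerate}
These events involve disjoint sets of variables and so are independent. At most $q$ terms meet $Q$, so the first event has probability at most $(1-2^{-w})^{v-q}\le p/(1-q2^{-w})\le2p$. The probability that page $c$ contains a term as in the second event is at most
\[
\min\Big(1,\sum_{z:\,Q_c\cap P^\alpha_z\ne\emptyset}2^{|Q_c\cap P^\alpha_z|-w}\Big)
\le\min\big(1,\,2(L_{Q_c}(\alpha)-1)\big)\le2\log L_{Q_c}(\alpha),
\]
where we used $2^s\le2(2^s-1)$ for $s\ge1$ and then \eqref{eq:log}. If $f_\calP$ is undetermined, so is some $T_\alpha$. Hence
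\[
I_Q(f_\calP)\le\sum_{\alpha\in\calU}2p\sum_c2\log L_{Q_c}(\alpha)
=4\lambda\sum_c\E_\alpha\log L_{Q_c}(\alpha)\le12\,q\,2^{-w}.\qedhere
\]
\end{proof}

\section{Oblivious sampler from affine cubes}
We prove Theorem~\ref{th:sampler} one direction at a time. A single step is handled by the following lemma.

\begin{lemma}\label{lm:step}
Let $H\subseteq G$ be $\eps$-biased, and let $g,g':G\to[1,M]$ have means $\mu,\mu'$. Then
\[
\E_{h\in H}\log\E_{z\in G}\big[g(z)g'(z+h)\big]\le(1+\eps M)(\log\mu+\log\mu').
\]
\end{lemma}
\begin{proof}
Expanding in characters and using Parseval's identity,
\[
\E_{h,z}g(z)g'(z+h)=\sum_{y\in G}\widehat{g}(y)\,\widehat{g'}(y)\E_h(-1)^{\langle y,h\rangle}
\le\mu\mu'+\frac\eps2\big(\Var g+\Var g'\big).
\]
We have $\Var g\le\E(g-1)^2\le M(\mu-1)\le M(\mu\mu'-1)$, and likewise for $g'$. By Bernoulli's inequality,
\[
\E_{h,z}g(z)g'(z+h)\le1+(1+\eps M)(\mu\mu'-1)\le(\mu\mu')^{1+\eps M}.
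\]
Take logarithms and apply Jensen's inequality to the expectation over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sampler}]
Let $M_j=2^{2^j}$, let $H_j$ be the $M_j^{-2}$-biased set from Lemma~\ref{lm:biased}, and put
\[
\calU=H_1\times\cdots\times H_k.
\]
As $\sum_{j\le k}2^j\le2w$, we have $|\calU|\le\prod_{j\le k}(2w)^2M_j^4\le(2w)^{2k}2^{8w}$. We prove the inequality by induction on $k$, with $4/3$ replaced by $C_k=\prod_{j=1}^k(1+1/M_j)$. This is enough, because
\[
C_k\le(1+4^{-1})(1+4^{-2})(1+4^{-4})\cdots=\sum_{i\ge0}4^{-i}=4/3.
\]
For $k=0$ the two sides are equal. For $k\ge1$, fix $\alpha'=(\alpha_1,\ldots,\alpha_{k-1})$ and split the cube into two halves:
\[
g(z)=\prod_{b\in\F_2^{k-1}}g_{(b,0)}(z+b\cdot\alpha'),\qquad
g'(z)=\prod_{b\in\F_2^{k-1}}g_{(b,1)}(z+b\cdot\alpha').
\]
Both functions take values between $1$ and $4^{2^{k-1}}=M_k$, and $\prod_ag_a(z+a\cdot\alpha)=g(z)g'(z+\alpha_k)$. By Lemma~\ref{lm:step},
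\[
\E_{\alpha_k}\log\E_z\prod_ag_a(z+a\cdot\alpha)\le(1+1/M_k)\big(\log\E_zg(z)+\log\E_zg'(z)\big).
\]
Now average over $\alpha'$ and apply the induction hypothesis to each of the two logarithms.
\end{proof}

The last step is where the logarithm helps. The means of $g$ and $g'$ depend on the same $\alpha'$, so the expectation of their product need not factor. For the sum of their logarithms, linearity of expectation is enough.

\section{Explicit resilient functions}\label{sec:main}
\begin{lemma}\label{lm:partitions}
The family $\calP$ defined by \eqref{eq:blocks} is a design and is load balancing.
\end{lemma}
\begin{proof}
The blocks $P^\alpha_z$ and $P^\beta_{z'}$ agree in column $i$ exactly when $a(i)\cdot(\alpha-\beta)=z'-z$. If $\alpha\ne\beta$, the linear map $a\mapsto a\cdot(\alpha-\beta)$ is nonzero, so this equation fails for at least $2^{k-1}>w/4$ labels. Every label belongs to some column, so $\calP$ is a design.

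Given $Q\subseteq X$, let $\nu_a(z)\in\{0,1,2\}$ be the number of columns $i$ with $a(i)=a$ and $(i,z)\in Q$. Let $g_a=2^{\nu_a}\le1+\frac32\nu_a$. Then $L_Q(\alpha)=\E_z\prod_ag_a(z+a\cdot\alpha)$, and Theorem~\ref{th:sampler} gives
\[
\E_\alpha\log L_Q(\alpha)\le\frac43\sum_a\log\Big(1+\frac32\E_z\nu_a(z)\Big)\le\frac2{\ln2}\sum_a\E_z\nu_a(z)\le3|Q|2^{-w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $n$ is large, since for bounded $n\ge2$ the function $f(x)=x_1$ works with a suitable $c_1$. Let $w$ be the largest integer with $7w^22^w\le n$, so that $2^{-w}=O((\log^2n)/n)$. Take $\calP$ from \eqref{eq:blocks}; for large $w$ it has $u\le2^{9w}$ partitions. Let $v$ be the least integer for which
\[
\lambda=u(1-2^{-w})^v\le3/5.
\]
Then $v\ge1$ and $\lambda>\frac35(1-2^{-w})$. Since $2^{9w}e^{-7w}\le3/5$, we have $v\le7w2^w$ and $r\le7w$. So $f_\calP$ has $rw2^w\le n$ variables. Let $f$ be $f_\calP$, ignoring the remaining inputs.

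By Lemma~\ref{lm:partitions} and Theorem~\ref{th:bias},
\[
0.42-o(1)\le\Pr[f=0]\le0.6,
\]
which gives the first property. By Lemma~\ref{lm:partitions} and Theorem~\ref{th:influence}, $I_Q(f)\le12|Q|2^{-w}=O(|Q|(\log^2n)/n)$ for all $Q$, which gives the second. Finally, the circuit of Definition~\ref{def:f} has size $O(uvw)=O(n^{10})$. The set $\calU$ is listed in time $2^{O(w)}$, and $v$ is found by exact arithmetic on numbers of polynomial length, so the circuit is constructed in time polynomial in $n$.
\end{proof}

\section{Smaller bias}\label{sec:better}
The simplifications above do not depend on the generous constant $1/10$. By keeping more terms of inclusion-exclusion, as in \cite{CZ19,Meka17}, we recover the bias achieved by Ivanov and Viola \cite{IV24}. The idea of using the sampler to bound the average overlap is theirs.

\begin{theorem}
Theorem~\ref{th:main} holds with $n^{-1+o(1)}$ in place of $1/10$.
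\end{theorem}
\begin{proof}
In the choice of $v$, replace $3/5$ by $\ln2$ rounded down to $w$ binary digits. The bounds on $r$, on the size, and on the influences still hold, and now $\lambda=\ln2-O(2^{-w})$. Since $M_k^{-2}<2^{-w}$, the construction in Lemma~\ref{lm:biased} gives $H_k=G$. Hence $p\le1/u\le2^{-w}$ and $(1-p)^u=1/2\pm O(2^{-w})$.

For $\beta\ne\alpha$ and large $w$, \eqref{eq:overlap} and \eqref{eq:log} give $L_{P^\alpha_z}(\beta)-1\le\log L_{P^\alpha_z}(\beta)$. Load balancing with $Q=P^\alpha_z$ then yields $\sum_{\beta\ne\alpha}\delta(\alpha,\beta)\le3uw2^{-w}$ for each $\alpha$. So the average of $\delta$ over pairs of distinct elements is at most $6w2^{-w}$.

Let $d=\lceil2w/\log w\rceil$, so that $d!\ge2^w$ and $4^d=2^{o(w)}$. For $S\subseteq\calU$ of size $s\le d$, let $\Delta_S$ be the sum of $\delta$ over the unordered pairs in $S$. On page $c$, add the elements of $S$ one at a time, and apply Lemma~\ref{lm:cov} to the new count $N_\alpha$ and the sum of the earlier counts. With \eqref{eq:delta}, this gives
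\[
\theta_c^s\le\Pr[N_\alpha=0\text{ for all }\alpha\in S]\le\theta_c^s+\Delta_S\le\theta_c^s(1+4^d\Delta_S).
\]
By \eqref{eq:overlap}, $r4^d\Delta_S\le1$ for large $w$. Multiplying over the pages, we get
\[
p^s\le\Pr[T_\alpha=0\text{ for all }\alpha\in S]\le p^s(1+2r4^d\Delta_S).
\]
Let $\sigma_s$ be the sum of these probabilities over all $S$ of size $s$, and let $\rho_s=\binom usp^s\le1/s!$. The average of $\Delta_S$ is at most $3d^2w2^{-w}$, so $\rho_s\le\sigma_s\le(1+\gamma)\rho_s$ with $\gamma=6r4^dd^2w2^{-w}=2^{-w+o(w)}$.

By the Bonferroni inequalities, $\Pr[f=1]$ is within $\sigma_d$ of $\sum_{s<d}(-1)^s\sigma_s$, and $(1-p)^u$ is within $\rho_d$ of $\sum_{s<d}(-1)^s\rho_s$. Therefore
\[
\big|\Pr[f=1]-(1-p)^u\big|\le e\gamma+(2+\gamma)/d!\le2^{-w+o(w)}=n^{-1+o(1)}.\qedhere
\]
\end{proof}

\end{document}
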